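\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\HCl}{HCl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Na}{Na}
\newcommand{\X}{\boldsymbol{X}}
\newcommand{\co}{\boldsymbol{c}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\oD}{\overline{D}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{THE $t$--CLASS GROUP OF A POLYNOMIAL RING AND OF A GRADED DOMAIN}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13C20, 13A15, 13F20, 13F45, 13A02}
\keywords{Class group, star operation, polynomial ring, graded domain, weak normalization, Nagata ring, pullback.}

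\begin{abstract}
Gabelli proved that the inclusion $\Cl^t(D)\subseteq\Cl^t(D[X])$ of $t$--class groups is an equality exactly when the domain $D$ is integrally closed. We determine $\Cl^t(D[X])$ for an arbitrary domain $D$. We give a presentation by generators and relations, and prove that $\Cl^t(D[X])/\Cl^t(D)\cong F\oplus U$, where $F$ is free and $U$ vanishes exactly when $D$ is weakly normal. For every Noetherian domain containing a field, $\Cl^t(D[X])\cong\Cl^t(D)\oplus F\oplus U$, and $U$ is a $\Q$--vector space or a direct sum of cyclic $p$--groups. A two-dimensional pullback shows that the inclusion does not split in general. We deduce that, for a weakly normal domain $R$ graded by a free abelian group and any star operation $\ast$ of finite type, $\Cl^\ast(R)$ is the direct sum of its homogeneous part and a free group.
\end{abstract}

\maketitle

\section{Introduction and background results}

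The $t$--class group $\Cl^t(D)$ of Bouvier and Zafrullah is defined for every integral domain $D$. It is the divisor class group if $D$ is a Krull domain, and the Picard group if $D$ is a Pr\"ufer domain. A central aim of the theory has been to follow this group, and the star class groups of D.~F. Anderson \cite{a}, through the standard constructions of ring theory (see the survey \cite{a2}). For pullbacks, Fontana and Park \cite{fp}, building on \cite{fg}, obtained a split exact sequence under a hypothesis on units. Here we consider polynomial rings and, more generally, graded domains.

For these rings the known general theorems say when nothing new appears. By the theorem of Traverso and Swan \cite{sw}, $\Pic(D)=\Pic(D[X])$ if and only if $D$ is seminormal. By the theorem of Gabelli \cite{ga}, $\Cl^t(D)=\Cl^t(D[X])$ if and only if $D$ is integrally closed. El Baghdadi, Izelgue and Kabbaj \cite{eik} proved that, for a graded domain $R$ inert over $R_0$, all $t$--classes are homogeneous if and only if $R$ is almost normal. A recent criterion of the same kind for invertible submodules is given in \cite{ras}. Beyond the normal case there are computations for special families, such as numerical semigroup rings \cite{ac}, and a characterization of the almost GCD polynomial rings \cite{adz}. To our knowledge, there has been no structure theorem for the new classes over a general domain, or even over a general Noetherian domain.

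We work in the following setting.

\smallskip
\noindent $(\triangle)$ \textsl{$D$ is an integral domain with quotient field $K\neq D$, integral closure $\oD$ and weak normalization $D^+$. The set of maximal $t$--ideals of $D$ is $\M$, and $\X$ is a nonempty set of indeterminates, one of which is called $X$.}
\smallskip

After giving a presentation of $\Cl^t(D[\X])$ (Theorem \ref{th:pres}), we prove, with no hypothesis on $D$, that
$$
\Cl^t(D[\X])/\Cl^t(D)\;\cong\;F\oplus U ,
$$
where $F$ is a \emph{free} abelian group attached to the extension $D^+\subseteq\oD$, and $U$ is attached to $D\subseteq D^+$. Each of these two groups is either zero or not finitely generated (Theorem \ref{th:main}). If $D$ contains a field, or is Noetherian or Mori, we obtain the following counterpart of the theorems of Traverso--Swan and Gabelli (Theorem \ref{th:iff}):
$$
D\text{ is weakly normal}\quad\Longleftrightarrow\quad
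\Cl^t(D[\X])=\Cl^t(D)\oplus(\text{a free group}).
$$
For every Noetherian domain containing a field we show that
$$
\Cl^t(D[\X])\;\cong\;\Cl^t(D)\oplus F\oplus U,
$$
where $U$ is a $\Q$--vector space in characteristic $0$ and a direct sum of cyclic $p$--groups in characteristic $p$ (Theorem \ref{th:split}). The normalization need not be finite. In general $\Cl^t(D)$ is not a direct summand, even for seminormal $D$ (Example \ref{ex}). Finally, if $R$ is a weakly normal domain graded by a free abelian group, then for every star operation $\ast$ of finite type the homogeneous classes have a free complement in $\Cl^\ast(R)$ (Theorem \ref{th:graded}).

The presentation is an argument of Nagata type. It rests on Kang's results on the $t$--Nagata ring \cite{k} and is close to the treatment of uppers to zero in \cite{hz} and \cite{ahz}. The main step is the freeness of $F$. We specialize a polynomial at two points of the normalization that lie over the same point of $D$, and measure how far the resulting divisors differ. This gives an integer-valued norm, to which a theorem of Stepr\=ans \cite{st} applies. The comparison of specializations is suggested by the theory of relative cycles \cite{sv}.

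\bigskip
\centerline{* * * * *}
\bigskip

We use the terminology of \cite{g} and \cite{fp}. For a nonzero fractional ideal $I$ of $D$, put $I^{-1}:=(D:_KI)$ and $I^v:=(I^{-1})^{-1}$, and let $I^t$ be the union of the $J^v$ with $0\ne J\subseteq I$ finitely generated. For a star operation $\ast$, the group of $\ast$--invertible $\ast$--ideals is $\Inv^\ast(D)$, and $\Cl^\ast(D)$ is its quotient by the principal ideals. If $\ast$ is of finite type, then $\Cl^\ast(D)$ is a subgroup of $\Cl^t(D)$ \cite[Lemma 2.2]{fp}. We say that $D$ has \emph{finite $t$--character} if each nonzero element lies in only finitely many members of $\M$. Noetherian domains and Mori domains have this property.

\begin{lemma}[{see \cite{k} and \cite[Proposition 0.7]{fg}}]\label{le:t}
\leavevmode
\begin{enumerate}
\item $D=\bigcap_{P\in\M}D_P$. An ideal contained in no member of $\M$ contains a finitely generated ideal $J$ with $J^v=D$.
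\item If $I\in\Inv^t(D)$, then $I$ is the $t$--closure of a finitely generated fractional ideal, and $ID_P$ is principal for all $P\in\M$.
\item Let $J\neq0$ be a finitely generated fractional ideal. Then $JD_P$ is principal if and only if $JJ^{-1}\not\subseteq P$. If this holds for all $P\in\M$, then $J^t\in\Inv^t(D)$ and $J^tD_P=JD_P$ for all $P\in\M$.
\item Let $B$ be a flat extension domain of $D$. Then $I\mapsto IB$ is a homomorphism $\Inv^t(D)\to\Inv^t(B)$. For $J$ finitely generated, $(JB)^{-1}=J^{-1}B$; if $J$ is also $t$--invertible, then $(JB)^t=J^tB$.
\end{enumerate}
\end{lemma}

For $g\in K[\X]$, let $\co(g)$ be the $D$--module generated by the coefficients of $g$. If $A$ is an overring of $D$, we call $g$ \emph{primitive over $A$} when $\co(g)A=A$. The Nagata ring $A(\X)$ is the localization of $A[\X]$ at these polynomials. Put
$$
S:=\{s\in D[\X]\mid s\ne 0,\ \co(s)^v=D\}=D[\X]\setminus\bigcup_{P\in\M}P[\X].
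$$
For a ring $E$ with $D\subseteq E\subseteq\oD$, write $E_P:=E_{D\setminus P}$ and $\Na(E):=E[\X]_S$. The same set $S$ is used for every $E$.

\begin{lemma}\label{le:na}
Let $A$ be an overring of $D$.
\begin{enumerate}
\item $K[\X]\cap A(\X)=A[\X]$. Hence, for $c\in K^\times$, a polynomial $g\in K[\X]$ lies in $cA(\X)^\times$ if and only if $\co(g)A=cA$.
\item If $B$ is an integral overring of $A$, each element of $B(\X)$ has the form $g/s$ with $g\in B[\X]$ and $s$ primitive over $A$.
\item The maximal ideals of $\Na(D)$ are the $P\Na(D)$ with $P\in\M$, and the corresponding localizations are the $D_P(\X)$. Moreover $\Pic(\Na(D))=0$.
\item The maximal ideals of $\Na(E)$ are the $Q\Na(E)$, where $Q$ is a prime of $E$ lying over a member of $\M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) follows from the Dedekind--Mertens lemma, and (3) is \cite[Proposition 2.1 and Theorem 2.14]{k}. For an integral extension $A\subseteq B$, incomparability shows that the primes of $B[\X]$ over an extended prime $P[\X]$ are the $Q[\X]$ with $Q$ over $P$. This gives (2) and (4).
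\end{proof}

In particular, $\Na(D)=\bigcap_{P\in\M}D_P(\X)$ and $K[\X]\cap\Na(D)=D[\X]$.

We use Manaresi's description \cite{m} of the weak normalization: $D^+$ is the set of $b\in\oD$ for which $b\otimes1-1\otimes b$ is nilpotent in $\oD\otimes_D\oD$. Equivalently, $b\in D^+$ if and only if $\varphi(b)=\psi(b)$ for all homomorphisms $\varphi,\psi$ from $\oD$ to a field that agree on $D$. It follows that $(D_P)^+=(D^+)_P$, which we denote by $D^+_P$, and that $E^+=D^+$ whenever $D\subseteq E\subseteq D^+$. The domain $D$ is \emph{weakly normal} if $D=D^+$.

By Yanagihara's criterion \cite[Theorem 1]{y}, $D$ is weakly normal if and only if it contains every $x\in K$ such that $x^2,x^3\in D$, or such that $x^p,px\in D$ for some prime number $p$. Thus weak normality is the same as seminormality when $\Q\subseteq D$. Call $x\in K$ \emph{elementary over} a ring $E$ if one of the following holds:
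\begin{enumerate}
\item[(a)] $x^2,x^3\in E$;
\item[(b)] $x^p,\,px,\,px^2,\dots,px^{p-1}\in E$ for some prime number $p$.
\end{enumerate}

\begin{lemma}\label{le:chain}
$D^+$ is the directed union of the rings $E_r$ occurring in chains $D=E_0\subseteq\dots\subseteq E_r$, where $E_{i+1}=E_i[x_i]$ and $x_i$ is elementary over $E_i$.
\end{lemma}

\begin{proof}
Chains can be concatenated, so the union $D'$ is directed. An element that is elementary over $E$ lies in $E^+$, so $D'\subseteq D^+$. Every element that is elementary over $D'$ lies in $D'$. By (a), $D'$ therefore contains each $y$ all of whose large powers lie in $D'$. If $x^p,px\in D'$, this applies to $y=px^i$; so $x$ satisfies (b) and lies in $D'$. By Yanagihara's criterion, $D'=(D')^+=D^+$.
\end{proof}

Recall that a subgroup $H$ of an abelian group $G$ is \emph{pure} if $H\cap nG=nH$ for all $n\geq1$.

\begin{lemma}\label{le:groups}
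Let $G$ be an abelian group.
\begin{enumerate}
\item {\rm (Stepr\=ans \cite{st}; the countable case is due to Lawrence and Zorzitto.)} Suppose that $\|\cdot\|:G\to\Z_{\geq0}$ satisfies $\|g+h\|\leq\|g\|+\|h\|$ and $\|ng\|=|n|\,\|g\|$ for all $g,h\in G$ and $n\in\Z$, and vanishes only at $0$. Then $G$ is free.
\item {\rm (\cite[Theorems 17.2, 18.1, 28.2]{fu})} Every subgroup of a direct sum of bounded groups is a direct sum of cyclic groups. If $H$ is pure in $G$ and $G/H$ is a direct sum of cyclic groups, then $H$ is a direct summand of $G$.
\end{enumerate}
\end{lemma}

\section{Main results}

We assume $(\triangle)$ throughout. The multiplicative group $\Delta:=K(\X)^\times/K^\times$ is free on the irreducible polynomials of $K[\X]$, taken up to constants. We use the same letter for a rational function and for its image in $\Delta$. For $D\subseteq E\subseteq\oD$, put
$$
\Delta(E):=\{f\in\Delta\mid f\in K^\times E_P(\X)^\times\text{ for all }P\in\M\}.
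$$
Let $\Delta_0$ be the image of $\Na(D)^\times$, that is, the subgroup generated by $S$. Then
$$
\Delta_0\subseteq\Delta(D)\subseteq\Delta(D^+)\subseteq\Delta(\oD).
$$
By Lemma \ref{le:na}(1), for $0\ne g\in K[\X]$ and $s\in S$,
\begin{equation}\label{eq:content}
g/s\in\Delta(E)\quad\Longleftrightarrow\quad\co(g)E_P\text{ is principal for all }P\in\M.
\end{equation}

\begin{lemma}\label{le:basis}
The group $\Delta(\oD)$ is freely generated by the irreducible polynomials that divide, in $K[\X]$, some element of $S$. In particular, each element of $\Delta(\oD)$ has the form $g/s$ with $g\in K[\X]$ and $s\in S$.
\end{lemma}

\begin{proof}
Suppose that $\pi h=s\in S$ with $\pi,h\in K[\X]$. Gauss' lemma, applied in each valuation overring, gives $\co(s)\subseteq\co(\pi)\co(h)\subseteq\oD$. Hence $\co(\pi)\oD_P$ is invertible for each $P\in\M$. The ring $\oD_P$ is a directed union of finite, hence semilocal, $D_P$--algebras, so its Picard group is zero. Thus $\pi\in\Delta(\oD)$.

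Conversely, let $\pi$ be an irreducible polynomial occurring in $f\in\Delta(\oD)$, and let $P\in\M$. Write $f=cu$ with $c\in K^\times$ and $u\in\oD_P(\X)^\times$. By Lemma \ref{le:na}(2), $u=g/s$ and $u^{-1}=g'/s'$, where $g,g'$ are polynomials and $s,s'$ are primitive over $D_P$. Since $gg'=ss'$, the polynomial $\pi$ divides $ss'$. So $\pi$ divides some $s_P\in D[\X]\setminus P[\X]$. By Lemma \ref{le:t}(1), there are $P_1,\dots,P_r$ with $(\sum_i\co(s_{P_i}))^v=D$. For widely spaced exponents $n_i$, the polynomial $\sum_iX^{n_i}s_{P_i}$ lies in $S$, and it is divisible by $\pi$.
\end{proof}

\begin{theorem}\label{th:pres}
Let $B$ be $D[\X]$ or the Laurent polynomial ring $D[\X,\X^{-1}]$. There is an isomorphism
$$
\lambda:\Cl^t(B)\longrightarrow\Delta(\oD)/\Delta_0
$$
that maps the subgroup $\Cl^t(D)$ onto $\Delta(D)/\Delta_0$. If $g$ is a polynomial in $\Delta(D)$, then $\lambda$ sends the class of $\co(g)^tB$ to that of $g^{-1}$.
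\end{theorem}

\begin{proof}
The rings $KB$ and $\Na(D)$ are localizations of $B$, and their intersection is $B$. For $P\in\M$, the prime $PB$ is a $t$--ideal. Indeed, each finitely generated subideal lies in some $I^vB$ with $I\subseteq P$ finitely generated, and $I^vB\subseteq PB$ is an intersection of principal fractional ideals.

Let $J\in\Inv^t(B)$. Then $JJ^{-1}\not\subseteq PB$ for all $P\in\M$. By Lemma \ref{le:na}(3), $J\Na(D)$ is invertible, and so $J\Na(D)=h\Na(D)$ for some $h$. Since $KB$ is factorial, $JKB=gKB$ for some $g$. The units of $KB$ and of $\Na(D)$ map into $\Delta_0$. Hence $\lambda(J):=g/h$ defines a homomorphism $\Inv^t(B)\to\Delta/\Delta_0$.

\smallskip
\noindent\textbf{Claim 1.} \textsl{The kernel consists of the principal ideals.}

Principal ideals lie in the kernel. If $J$ lies in the kernel, we may choose $g=h$, and after dividing $J$ by this element we may assume $g=h=1$. Then $J$ and $J^{-1}$ are both contained in $KB\cap\Na(D)=B$. So $J=B$.

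\smallskip
\noindent\textbf{Claim 2.} \textsl{The image is $\Delta(\oD)/\Delta_0$.}

Given $J$, we may assume $h=1$. Since $J$ is of finite type, there are $s,s'\in S$ with $sJ\subseteq B$ and $s'\in J$. Then $sg$ and $s'/g$ lie in $KB$ and have product $ss'$. By Lemma \ref{le:basis}, $g\in\Delta(\oD)$.

Conversely, let $\pi\in D[\X]$ divide $s\in S$ in $K[\X]$, and choose $0\neq d\in D$ with $ds/\pi\in D[\X]$. Put $L:=(\pi,s)B$. Then $1,d/\pi\in L^{-1}$, so $s,d\in LL^{-1}$. Since $((s,d)B)^{-1}\subseteq\Na(D)\cap KB=B$, the ideal $L$ is $t$--invertible. By Lemma \ref{le:t}(4), $\lambda(L^t)=\pi$. Such polynomials $\pi$ generate $\Delta(\oD)$.

\smallskip
It remains to identify $\Cl^t(D)$. Let $I\in\Inv^t(D)$. A generator of $IB$, if there is one, is a unit of $KB$ and may be taken in $K$. So $\Cl^t(D)\to\Cl^t(B)$ is injective. Since each $ID_P$ is principal, a generator of $I\Na(D)$ lies in $\Delta(D)$, and $\lambda(IB)\in\Delta(D)/\Delta_0$. Conversely, each class in $\Delta(D)/\Delta_0$ contains a polynomial $g$. By \eqref{eq:content} and Lemma \ref{le:t}(3), $I:=\co(g)^t$ lies in $\Inv^t(D)$, and $ID_P(\X)=gD_P(\X)$ for all $P\in\M$. Hence $I\Na(D)=g\Na(D)$ and $\lambda(IB)=g^{-1}$.
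\end{proof}

We now put
$$
N:=\Delta(\oD)/\Delta(D),\qquad F:=\Delta(\oD)/\Delta(D^+),\qquad U:=\Delta(D^+)/\Delta(D).
$$
Thus $N\cong\Cl^t(D[\X])/\Cl^t(D)$, and $0\to U\to N\to F\to0$ is exact.

\begin{theorem}\label{th:free}
For every domain $D$, the group $F$ is free.
\end{theorem}

\begin{proof}
A \emph{test pair} at $P\in\M$ is a pair of homomorphisms $\varphi,\psi:\oD_P\to\Omega$ to a field that agree on $D_P$. Both maps extend to homomorphisms $\oD_P(\X)\to\Omega(\X)$. Given $f\in\Delta(\oD)$, write $f=cu$ with $c\in K^\times$ and $u\in\oD_P(\X)^\times$. By Lemma \ref{le:na}(1), $u$ is unique up to a unit of $\oD_P$. We therefore have a homomorphism
$$
\partial_{\varphi,\psi}:\Delta(\oD)\longrightarrow\Omega(\X)^\times/\Omega^\times,\qquad f\longmapsto\varphi(u)/\psi(u).
$$
If $r=\prod\pi^{e_\pi}$ is the factorization of an element of $\Omega(\X)^\times/\Omega^\times$, let $|r|:=\sum|e_\pi|\deg\pi$, where $\deg$ is the total degree. Define
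$$
\|f\|:=\sup|\partial_{\varphi,\psi}(f)|,
$$
the supremum being taken over all $P\in\M$ and all test pairs at $P$.

\smallskip
\noindent\textbf{Claim 1.} \textsl{$\|f\|$ is finite.}

By Lemma \ref{le:basis}, $f=g/s$ with $g\in K[\X]$ and $s\in S$, and this expression does not depend on $P$. Given $P$, choose $c\in K^\times$ such that $g_P:=g/c$ is primitive over $\oD_P$. Since $\varphi(s)=\psi(s)$, we have $\partial_{\varphi,\psi}(f)=\varphi(g_P)/\psi(g_P)$. Hence $\|f\|\leq2\deg g$.

\smallskip
\noindent\textbf{Claim 2.} \textsl{$\|f\|=0$ if and only if $f\in\Delta(D^+)$.}

The two members of a test pair at $P$ agree on $D^+_P(\X)$. So $\|f\|=0$ for $f\in\Delta(D^+)$.

Suppose that $\|f\|=0$, and fix $P$. Then $\varphi(g_P)$ and $\psi(g_P)$ are nonzero proportional polynomials for every test pair at $P$. Choose a maximal ideal $Q$ of $\oD_P$ and a coefficient $b$ of $g_P$ outside $Q$. Let $Q'$ be any maximal ideal of $\oD_P$. The residue fields at $Q$ and $Q'$ embed over $D_P/PD_P$ in an algebraic closure of that field. This gives a test pair with kernels $Q$ and $Q'$, and proportionality shows that $b\notin Q'$. Thus $b$ is a unit of $\oD_P$.

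The polynomial $g_P/b$ has a coefficient equal to $1$. So its two images under any test pair, being proportional, are equal. Hence $g_P/b\in D^+_P[\X]$, and this polynomial is primitive over $D^+_P$. By \eqref{eq:content}, $f\in\Delta(D^+)$.

\smallskip
The relations $\|ff'\|\leq\|f\|+\|f'\|$ and $\|f^n\|=|n|\,\|f\|$ follow from the same relations for $|\cdot|$. By the two claims, $\|\cdot\|$ induces on $F$ a function as in Lemma \ref{le:groups}(1).
\end{proof}

Logarithmic derivatives will provide nonzero elements of $F$ and $U$.

\begin{lemma}\label{le:log}
Let $D\subseteq E\subseteq\oD$ and let $f=\prod_{i=1}^r(1-x_iX^{n_i})^{e_i}$, with $x_i\in\oD$, $n_i\geq1$ and $e_i\in\Z$. If $f\in\Delta(E)$, then all coefficients of the power series
$$
\sum_{i=1}^r\sum_{j\geq1}e_in_ix_i^jX^{jn_i}
$$
lie in $E_P$, for every $P\in\M$. In particular, if $x\in\oD$ and $(1-xX)^e\in\Delta(D)$, then $ex\in D$.
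\end{lemma}

\begin{proof}
The series is the expansion of $\rho:=-Xf'/f$, where $f'=\partial f/\partial X$. Since $f\in K^\times E_P(\X)^\times$, we have $\rho\in E_P(\X)$. Reversing an integral equation for $x_i$, we see that $1-x_iX^{n_i}$ divides, in $K[X]$, a polynomial in $1+XD[X]$. So there is $s\in1+XD[X]$ with $s\rho\in K[X]\cap E_P(\X)=E_P[X]$. Thus $\rho\in E_P[[X]]$. The last assertion follows from Lemma \ref{le:t}(1).
\end{proof}

\begin{theorem}\label{th:main}
For every domain $D$,
$$
\Cl^t(D[\X])/\Cl^t(D)\cong F\oplus U,
$$
with $F$ free. Moreover:
\begin{enumerate}
\item $F=0$ if and only if $\oD_P=D^+_P$ for all $P\in\M$. Otherwise $F$ has infinite rank.
\item $U=0$ if and only if $D$ is weakly normal. Otherwise $U$ is not finitely generated.
\item $U$ is a torsion group if and only if the additive group $D^+/D$ is a torsion group. In that case, $U$ is bounded if $D^+$ is a finite $D$--module.
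\item $U$ is a $p$--group if $D$ has characteristic $p>0$, and is torsion-free if $\Q\subseteq D$.
\end{enumerate}
\end{theorem}

\begin{proof}
The decomposition follows from Theorems \ref{th:pres} and \ref{th:free}.

(1) and (2). The conditions are clearly sufficient. Let $D\subseteq E\subseteq E'\subseteq\oD$, and suppose that $x\in E'\setminus E_P$ for some $P\in\M$. Consider the polynomials $f_\ell:=1-xX^\ell\in\Delta(E')$, where $\ell$ runs over the infinitely many prime numbers that are units in $D_P$. If $\prod f_\ell^{e_\ell}\in\Delta(E)$, the coefficient of $X^\ell$ in Lemma \ref{le:log} gives $e_\ell x\in E_P$. So, modulo $\Delta(E)$, no $f_\ell$ lies in the subgroup generated by the others. Hence $\Delta(E')/\Delta(E)$ is not finitely generated. Apply this to $D^+\subseteq\oD$ and to $D\subseteq D^+$.

(3) If $U$ is torsion, so is $D^+/D$, by Lemma \ref{le:log}. Assume that $D^+/D$ is torsion. Consider a step $E\subseteq E[x]$ of a chain as in Lemma \ref{le:chain}, and let $z\in E[x][\X]$. In case (a), choose $m\geq1$ with $mx\in E$; writing $z=u+vx$ with $u,v\in E[\X]$, we get $z^m\in E[\X]$. In case (b), $pE[x]\subseteq E$, and so $z^p\in E[\X]$. Consequently each element of $D^+[\X]$ has a power in $D[\X]$. If $D^+$ is finite over $D$, one exponent serves for all elements.

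Now let $g$ be a polynomial in $\Delta(D^+)$. For each $P\in\M$, some constant multiple of $g$ lies in $D^+[\X]$ and is primitive over $D^+_P$. So $\co(g^n)D_P$ is principal for some $n=n(P)$. Put $I_n:=\co(g^n)\co(g^n)^{-1}$. By Lemma \ref{le:t}(1) and (3), finitely many of the exponents $n(P)$, say $n_1,\dots,n_r$, have the property that $I_{n_1}+\dots+I_{n_r}$ lies in no member of $\M$. Then $g^{n_1\cdots n_r}\in\Delta(D)$. If one exponent $n$ serves for all of $D^+[\X]$, then $n$ kills $U$.

(4) In characteristic $p$, all exponents in the proof of (3) can be taken to be powers of $p$. Suppose that $\Q\subseteq D$, and let $g$ be a polynomial with $g^n\in\Delta(D)$, $n\ge 1$. For $P\in\M$, write $g^n=ch$ with $c\in K^\times$ and $h$ primitive over $D_P$. After translating the variables by rational numbers, we may assume that $h(0)$ is a unit of $D_P$. Then $(g/g(0))^n=h/h(0)$, and the binomial series shows that $g/g(0)$ has its coefficients in $D_P$. So $\co(g)D_P$ is principal, and $g\in\Delta(D)$.
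\end{proof}

The first assertion of the next corollary contains Gabelli's theorem.

\begin{corollary}
\leavevmode
\begin{enumerate}
\item $\Cl^t(D[\X])/\Cl^t(D)$ is zero if $D$ is integrally closed, and is not finitely generated otherwise.
\item $\Cl^t(D[\X])$ is a torsion group if and only if $\Cl^t(D)$ and $D^+/D$ are torsion groups and $\oD_P=D^+_P$ for all $P\in\M$. \qed
\end{enumerate}
\end{corollary}

To say more about $U$ we study units of Nagata rings. Part (3) below is a special case of the theory of subintegral extensions initiated by Roberts and Singh \cite{rs}; we give a direct proof.

\begin{lemma}\label{le:units}
Let $D\subseteq E\subseteq\oD$.
\begin{enumerate}
\item For $d\in E$, every unit of $\Na(E)/d\Na(E)$ lifts to a unit of $\Na(E)$.
\item Suppose that $x\in K$ and $x^2,x^3\in E$, and put $\Lambda:=\Na(E)$ and $\Lambda':=\Na(E[x])$. There is a surjective homomorphism from the additive group $\Lambda/x^2\Lambda$ to $\Lambda'^\times/\Lambda^\times$. It sends $b$ to the class of any unit congruent to $1+bx$ modulo $x^2\Lambda'$.
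\item If $\Q\subseteq D$, then $\Na(D^+)^\times/\Na(D)^\times$ is divisible.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $g/s$ be a unit modulo $d$, with $g\in E[\X]$ and $s\in S$, and take $n>\deg g$. Consider a maximal ideal $Q\Na(E)$ as in Lemma \ref{le:na}(4). It does not contain $g+dX^n$: if $d\in Q$ this follows from the hypothesis, and otherwise from the coefficient of $X^n$. So $(g+dX^n)/s$ is a unit.

(2) We have $\Lambda'=\Lambda+x\Lambda$ and $x^2\Lambda'\subseteq\Lambda$. A unit congruent to $1+bx$ exists by (1). The ratio of two such units lies in $1+x^2\Lambda'\subseteq\Lambda$, as does its inverse. So the map is well defined, and it is clearly a homomorphism. Let $a+bx$ be a unit of $\Lambda'$, with $a,b\in\Lambda$. By lying over, no maximal ideal of $\Lambda$ contains both $a$ and $x^2$. By (1), there is $a'\in\Lambda^\times$ congruent to $a$ modulo $x^2\Lambda$. Then $b/a'$ maps to the class of $a+bx$.

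(3) The groups in (2) are now divisible. Divisibility passes to extensions and to directed unions, so Lemma \ref{le:chain} applies.
\end{proof}

\begin{theorem}\label{th:iff}
If $D$ is weakly normal, then $\Cl^t(D)$ has a free complement in $\Cl^t(D[\X])$. The converse holds if $D$ contains a field or has finite $t$--character.
\end{theorem}

\begin{proof}
The first assertion follows from Theorem \ref{th:main}. Suppose that $D\neq D^+$. By Lemma \ref{le:chain}, some $x\notin D$ is elementary over $D$. By Lemma \ref{le:log}, the class of $1-xX$ in $N$ is nonzero. In case (b), $(1-xX)^p\in S$, so $N$ has torsion. In case (a), Lemma \ref{le:units}(2) gives a nonzero homomorphism $\Na(D)/x^2\Na(D)\to N$. Under either hypothesis, some prime number $\ell$ lies in none of the members of $\M$ that contain $x^2$. Then $\ell$ is a unit of $\Na(D)/x^2\Na(D)$, and $N$ has a nonzero $\ell$--divisible subgroup. In neither case is $N$ free.
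\end{proof}

We turn to the splitting of the inclusion $\Cl^t(D)\subseteq\Cl^t(D[\X])$ when $D$ is not weakly normal.

Assume that $D$ has finite $t$--character, and let $E$ be an overring that is finite over $D$. Choose a nonzero nonunit $d\in D$ with $dE\subseteq D$, and let $P_1,\dots,P_r$ be the members of $\M$ containing $d$. Let $A$ and $B$ be the localizations of $D$ and $E$ at $D\setminus\bigcup P_i$. These rings are semilocal, and $E_P=D_P$ for all other $P\in\M$. We use this notation in the next lemma and in the proof of Theorem \ref{th:split}(1).

\begin{lemma}\label{le:approx}
Assume that $D$ has finite $t$--character.
\begin{enumerate}
\item For $E,A,B$ as above and $u\in B(\X)^\times$, there is $w\in\Na(E)^\times$ such that $u/w\in A(\X)^\times$.
\item Let $D\subseteq E'\subseteq\oD$. Each $f\in\Delta(E')$ lies in $\Delta(D)\cdot\Na(E)^\times$ for some ring $E\subseteq E'$ that is finite over $D$.
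\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{le:na}(3), the elements of $D[\X]\setminus\bigcup P_i[\X]$ are units modulo $d\Na(D)$. Hence $\Na(E)/d\Na(E)=B(\X)/dB(\X)$. By Lemma \ref{le:units}(1), some $w\in\Na(E)^\times$ is congruent to $u$ modulo $dB(\X)$. Then $u/w$ and $w/u$ lie in $1+dB(\X)\subseteq A(\X)$.

(2) Write $f=g/s$ as in Lemma \ref{le:basis}. We have $\co(g)D_P=D_P$ for all but finitely many $P\in\M$. For each remaining $P$, finitely many elements of $E'$ suffice to express that $\co(g)E'_P$ is principal. So $f\in\Delta(E)$ for some finite $E\subseteq E'$. The fractional ideal $\co(g)B$ is locally principal, hence equal to $cB$ for some $c\in K^\times$. Apply (1) to $u=f/c$. Then $f/w\in K^\times D_P(\X)^\times$ for $P=P_1,\dots,P_r$. The same holds for the other $P\in\M$, because $E_P=D_P$.
\end{proof}

\begin{theorem}\label{th:split}
Assume that $D$ has finite $t$--character.
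\begin{enumerate}
\item $\Cl^t(D)$ is a pure subgroup of $\Cl^t(D[\X])$.
\item If $\Q\subseteq D$, then $U$ is a $\Q$--vector space.
\item If $D$ is Noetherian of characteristic $p>0$, then $U$ is a direct sum of cyclic $p$--groups.
\end{enumerate}
In cases {\rm (2)} and {\rm (3)}, and also when $U$ is bounded, $\Cl^t(D)$ is a direct summand, so that
$$
\Cl^t(D[\X])\cong\Cl^t(D)\oplus F\oplus U.
$$
In particular, this holds for all Noetherian domains containing a field and for all orders in number fields.
\end{theorem}

\begin{proof}
(1) Let $f\in\Delta(\oD)$ and $f^n\in\Delta(D)$. We need $w\in\Delta(D)$ with $(f/w)^n\in\Delta_0$. By Lemma \ref{le:approx}(2), we may assume that $f\in E[\X]$ is a unit of $\Na(E)$, with $E$ finite over $D$. The fractional ideal $\co(f^n)A$ is locally principal, hence principal. So $f^n=bh$ with $b\in K^\times$ and $h$ primitive over $A$. Since $f^n$ and $h$ are both primitive over $B$, we have $b\in B^\times$.

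\smallskip
\noindent\textbf{Claim.} \textsl{There is $\beta\in B^\times$ with $\beta^n\in bA^\times$.}

For the proof of the claim we may assume $\X=\{X\}$, by substituting for the variables powers of $X$ that keep the monomials of $h$ distinct. Let $m>\deg h$. Over each residue field of $A$ at a maximal ideal, there is a monic polynomial of degree $m$ coprime to the reduction of $h$. Indeed, take an irreducible polynomial if the field is finite, and a power of a suitable linear polynomial otherwise. By the Chinese remainder theorem, there is a monic $q\in A[X]$ of degree $m$ such that $h$ is a unit of $A[X]/(q)$. Let $\nu_m$ be the norm from $B[X]/(q)$ to $B$. Then
$$
\nu_m(f)^n=b^m\nu_m(h),\qquad \nu_m(h)\in A^\times.
$$
The element $\beta:=\nu_{m+1}(f)/\nu_m(f)$ proves the claim.

\smallskip
By Lemma \ref{le:approx}(1), choose $w\in\Na(E)^\times$ with $\beta/w\in A(\X)^\times$. Then $w\in\Delta(D)$. The element $(f/w)^n=(b/\beta^n)\,h\,(\beta/w)^n$ is a unit both of $A(\X)$ and of $\Na(E)$. So it is a unit of $D_P(\X)$ for every $P\in\M$, and it lies in $\Delta_0$.

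(2) Write the groups $C:=\Delta(D)/\Delta_0$ and $C^+:=\Delta(D^+)/\Delta_0$ additively, and let $W$ be the image of $\Na(D^+)^\times$ in $C^+$. Then $W$ is divisible by Lemma \ref{le:units}(3), and $C^+=C+W$ by Lemma \ref{le:approx}(2). So $U\cong W/(C\cap W)$ is divisible. It is torsion-free by Theorem \ref{th:main}(4), and hence is a $\Q$--vector space. It also follows that $C\cap W$ is divisible. Thus $W=(C\cap W)\oplus U'$ for some $U'$, and $C^+=C\oplus U'$. Since $F$ is free, $C^+$ is a direct summand of $\Delta(\oD)/\Delta_0$. This proves the splitting in case (2).

(3) Fix $P\in\M$, and let $V$ be the completion of $D_P$. We first find a power $q_P$ of $p$ such that $x^{q_P}\in D_P$ for all $x\in D^+_P$.

By Lemma \ref{le:chain}, each such $x$ has some $p^e$--th power in $D_P$. The normalization of the reduced complete local ring $V_{\rm red}$ is a finite module. Its elements that have a $p^e$--th power in $V_{\rm red}$, for some $e$, therefore form a finite $V_{\rm red}$--algebra, and one power $q_1$ of $p$ serves for all of them. By flatness, nonzero elements of $D_P$ are regular on $V$ and on $V_{\rm red}$. Thus, in the Noetherian ring $V\otimes_{D_P}K$, we have $x^{q_1}=a+\epsilon$ with $a\in V$ and $\epsilon$ nilpotent. Choose a power $q_2$ of $p$ such that the $q_2$--th power of the nilradical of this ring is zero. Then $x^{q_1q_2}\in V\cap K=D_P$. Put $q_P:=q_1q_2$.

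By the definition of $\Delta(D)$, the map
$$
U\longrightarrow\prod_{P\in\M}K(\X)^\times/K^\times D_P(\X)^\times
$$
is injective. By finite $t$--character its image lies in the direct sum, and its projection to the factor at $P$ is killed by $q_P$. By Lemma \ref{le:groups}(2), $U$ is a direct sum of cyclic $p$--groups.

In case (3), and whenever $U$ is bounded, $N\cong F\oplus U$ is a direct sum of cyclic groups. The splitting then follows from (1) and Lemma \ref{le:groups}(2). For an order in a number field, $U$ is bounded by Theorem \ref{th:main}(3).
\end{proof}

\begin{corollary}
Let $D$ be essentially of finite type over a field $k$ of characteristic zero, and let $\X$ be finite. Then
$$
\Cl^t(D[\X])\cong\Cl^t(D)\oplus\Z^{(\alpha)}\oplus\Q^{(\beta)},\qquad\alpha,\beta\in\{0,|k|\}.
$$
Here $\beta=0$ exactly when $D$ is seminormal, and $\alpha=0$ exactly when the seminormalization of $D_P$ is normal for every $P\in\M$.
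\end{corollary}

\begin{proof}
Only the ranks remain to be found. They are at most $|K(\X)|=|k|$. Take $E\subseteq E'$ and $x$ as in the proof of Theorem \ref{th:main}(1) and (2). By Lemma \ref{le:log}, in the torsion-free group $\Delta(E')/\Delta(E)$ the elements $1-xX^\ell$ with $\ell$ prime are independent, and the elements $1-axX$ with $a\in k$ are distinct. So this group has rank $|k|$.
\end{proof}

The next pullback shows that finite $t$--character is needed in Theorem \ref{th:split}, and that seminormality does not suffice for the splitting in Theorem \ref{th:iff}.

\begin{example}\label{ex}
Let $A$ be the ring of functions in $\mathbb F_p(z)$ that are regular outside one closed point of degree $p$ of the projective line. It is a Dedekind domain with $\Pic(A)\cong\Z/p\Z$. Put
$$
T:=\mathbb F_p(z^{1/p})[[Y]],\qquad M:=YT,\qquad R:=A+M.
$$
Then $R$ is a two-dimensional seminormal domain, and $R^+=\overline R=A^{1/p}+M$ is finite over $R$.

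The ideal $M$ lies in the Jacobson radical of $R$. So $\Pic(R)\to\Pic(A)$ is injective, and it is surjective because $R\to A$ has a section. The maximal ideals of $R$ are the invertible ideals $\mathfrak pR=\mathfrak p+M$, with $\mathfrak p$ maximal in $A$. They are $t$--ideals, and hence $\Cl^t(R)=\Pic(R)\cong\Z/p\Z$.

Let $(a,b)$ be a nonprincipal ideal of $A$, and put $g:=a^{1/p}+b^{1/p}X$. By Theorem \ref{th:pres}, $g^p=a+bX^p$ represents a generator of $\Cl^t(R)$. By Lemma \ref{le:basis}, $g\in\Delta(\overline R)$. So this generator is divisible by $p$ in $\Cl^t(R[X])$. Therefore $\Cl^t(R)$ is not a pure subgroup of $\Cl^t(R[X])$, and in particular it is not a direct summand.
\end{example}

\begin{remark}
Weakly normal pullbacks behave better. Let $M$ be a nonzero maximal ideal of a domain $T$, let $A$ be a proper subring of $k:=T/M$ with quotient field $k$, and let $R$ be the preimage of $A$ in $T$. If $A$ and $T$ are weakly normal, so is $R$, by Yanagihara's criterion. If also $T^\times\to k^\times/A^\times$ is surjective, then Theorem \ref{th:iff} and \cite[Corollary 2.18]{fp} give
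$$
\Cl^t(R[\X])\cong\Cl^t(A)\oplus\Cl^{(t_R)_T}(T)\oplus(\text{a free group}),
$$
where $(t_R)_T$ is the restriction of the $t$--operation of $R$ to the fractional ideals of $T$.
\end{remark}

We finish with graded domains. Let $R=\bigoplus_{\gamma\in G}R_\gamma$ be a domain graded by a torsion-free abelian group $G$; some components may be zero. Examples are monoid domains, Rees rings and the rings $A+XB[X]$. Let $H$ be the set of nonzero homogeneous elements. A fractional ideal is \emph{homogeneous} if it is a graded submodule of $R_H$. Let $\HCl^\ast(R)$ be the set of classes in $\Cl^\ast(R)$ that contain a homogeneous ideal. The proof below is a form of the Swan--Weibel homotopy trick.

\begin{theorem}\label{th:graded}
Let $\ast$ be a star operation of finite type on $R$. Then $\HCl^\ast(R)$ is a subgroup, and $\Cl^\ast(R)/\HCl^\ast(R)$ embeds in $\Cl^t(R[G])/\Cl^t(R)$. Consequently:
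\begin{enumerate}
\item If $G$ is free and $R$ is weakly normal, then $\Cl^\ast(R)$ is the direct sum of $\HCl^\ast(R)$ and a free group.
\item If $G$ is free and $R$ has characteristic $p>0$, then $\Cl^\ast(R)/\HCl^\ast(R)$ is the direct sum of a free group and a $p$--group.
\item If $R$ is weakly normal or contains $\Q$, then $\Cl^\ast(R)/\HCl^\ast(R)$ is torsion-free. In particular, every torsion class is homogeneous.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $G\neq0$ and that $R$ differs from its quotient field $L$. Let $\theta$ be the automorphism of the group ring $R_H[G]$ given by $\theta(rX^\delta)=rX^{\gamma+\delta}$ for $r$ of degree $\gamma$. It restricts to an automorphism of $R[G]$. Consider the homomorphism
$$
\eta:\Cl^\ast(R)\longrightarrow\Cl^t(R[G])/\Cl^t(R),\qquad[J]\longmapsto[\theta(J[G])].
$$
If $J$ is homogeneous, then $\theta(J[G])=J[G]$, so $[J]\in\ker\eta$.

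Conversely, let $[J]\in\ker\eta$. Since $R_H$ is a GCD domain \cite[Proposition 2.1]{aa}, we may choose the representative so that $JR_H=R_H$. By assumption, $\theta(J[G])=fI[G]$ for some $I\in\Inv^t(R)$ and some nonzero $f$ in the quotient field of $R[G]$. The left side generates $R_H[G]$. Hence $fL[G]=L[G]$, and so $f=cX^\delta$ with $c\in L^\times$ and $\delta\in G$. Replacing $I$ by $cI$, we get $\theta(J[G])=I[G]$. Applying the augmentation $L[G]\to L$ gives $J=I$. Now if $r=\sum r_\gamma\in J$, then $\theta(r)=\sum r_\gamma X^\gamma\in J[G]$, so each $r_\gamma$ lies in $J$. Thus $\ker\eta=\HCl^\ast(R)$.

If $G$ is free, then $R[G]$ is a Laurent polynomial ring. By Theorems \ref{th:pres} and \ref{th:main}, the target of $\eta$ is then the group $F\oplus U$ attached to $R$. Every subgroup of $F\oplus U$ is the direct sum of a free group and a subgroup of $U$. This proves (1) and (2).

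For (3) we show that the target of $\eta$ is torsion-free. For free $G$ this follows from Theorem \ref{th:main}(2) and (4). In general, suppose that $J\in\Inv^t(R[G])$ and $(J^n)^t=fI[G]$, with $I\in\Inv^t(R)$ and $n\geq1$. Choose finitely generated $J_1,J_2$ with $J=J_1^t$ and $(J_1J_2)^{-1}=R[G]$. Their generators and $f$ lie in the quotient field of $R[G_0]$ for some nonzero finitely generated subgroup $G_0$, which is free. The ring $R[G]$ is faithfully flat over $R[G_0]$. By Lemma \ref{le:t}(4) and faithful flatness, $J=J_0R[G]$ for some $J_0\in\Inv^t(R[G_0])$, and $(J_0^n)^t=fI[G_0]$. By the free case, the class of $J_0$ comes from $\Cl^t(R)$, and so does that of $J$.
\end{proof}

\begin{remark}
Two cases of the splitting question are not decided here: general Noetherian domains containing no field, and $\Q$--algebras that do not have finite $t$--character. In both cases $\Cl^t(D)$ is at least pure in $\Cl^t(D[\X])$, by Theorem \ref{th:split}(1) and Theorem \ref{th:main}(4) respectively.
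\end{remark}

\end{document}
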